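\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bell's Conjecture and the Entangled States That Force Faster-Than-Light Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If quantum correlations are established by influences of superluminal but finite speed, faster-than-light (FTL) communication is known to follow for a few specially chosen states. We show that, with local filtering allowed and whatever the nature of the influences, it follows for every genuinely entangled pure state of four or more subsystems, and for every such state of three subsystems that is not a three-qubit state. One photon shared among four laboratories is an example. For two localized particles, in contrast, we construct a model without FTL communication that covers arbitrary sequences of measurements. Among pure states, only the three-qubit case is left undecided.
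\end{abstract}

Bell suggested that the Einstein-Podolsky-Rosen correlations might be produced by something travelling faster than light in a preferred frame [1]. Ryff examined one realization of this idea, in which a wave of finite speed retraces the paths of two entangled photons and can be modified on its way, and found that it permits FTL communication [2]. We ask for which states this conclusion survives when nothing is assumed about the mechanism.

We use the $v$-causal models of Bancal \textit{et al.} [3], in the following form. Light has unit speed, and the influences have speed $v$ in the preferred frame, with $1<v<\infty$. An event $e$ \emph{precedes} $e'$, written $e\prec e'$, if $t'>t$ and $|\mathbf{x}'-\mathbf{x}|\leq v(t'-t)$. Finitely many finite-dimensional subsystems, in a joint state $\psi$, are carried along worldlines no faster than light. A \emph{schedule} is a finite list of measurements (quantum instruments with finitely many outcomes), each made on one subsystem at its own event on that subsystem's worldline. It is a \emph{chain} if it is totally ordered by $\prec$. A \emph{model} for $\psi$ has two properties.

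(a) There is a random variable $\lambda$, distributed independently of the schedule, such that each outcome is a function of $\lambda$, of the measurement concerned, and of the measurements that precede it. All randomness is included in $\lambda$.

(b) For every chain, the outcomes have the quantum probabilities.

\noindent Nothing else is required, and the model may be tailored to $\psi$.

To quantify signalling, take a spacetime point $r$, two schedules that coincide in the past light cone of $r$, and a proposition about the outcomes in that cone. Let $S$ be the supremum, over all these choices, of the difference between the two probabilities of the proposition. If $S>0$, a receiver at $r$ gains information about a choice from which no light signal can reach him. This is what we mean by FTL communication.

Scarani and Gisin showed that three entangled particles lead to signalling if the influences are the only source of correlations [4]. An argument of this kind, with the GHZ state, also appears in [2], but it can be evaded by adding a shared random bit [5]. The first proof covering all the models defined above used a particular four-qubit state [3]. A state of a qutrit and two qubits, with a very small violation, was found next [6]. The most noise-resistant published tests known to us use cluster states of four and five qubits [7]; see [8] for a recent review. These works show that no model without signalling can account for \emph{all} quantum states. They do not say which states are responsible. The situation resembles that of Bell's theorem before it was extended to every entangled pure state of two particles [9].

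Every pure state is a product of \emph{genuinely entangled} factors, that is, states of groups of subsystems that are not a product across any division of the group. Groups with one member are allowed. We shall prove the following for every $v$ with $1<v<\infty$.

\medskip
\noindent (I) \textit{Suppose that a factor of $\psi$ involves four or more subsystems, or involves three subsystems one of which has a reduced state of rank at least three. Then $S>0$ in every model for $\psi$.}

\medskip
\noindent (II) \textit{Suppose that no factor of $\psi$ involves more than two subsystems. Then there is a model for $\psi$ with $S=0$.}

\medskip
\noindent For (I), we derive two new inequalities and exhibit a state violating each. We then show that every state in (I) can be brought arbitrarily close to one of these two by local operations. The layout of the laboratories, and the strategy of eliminating all terms that involve two unconnected measurements, are taken from [3].

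\bigskip

Let us begin with the layout. Choose $u$ with $1<u<v$, and put
\begin{equation}
x_0=\frac{1+u}{2u},\qquad t_0=\frac{2}{1+u},\qquad
\Delta=x_0-t_0=\frac{(u-1)^2}{2u(1+u)}>0. \tag{1}
\end{equation}
Four laboratories are at rest on a line. Alice ($\mathbf{A}$) is at $x=0$ and measures at $t=0$. Dave ($\mathbf{D}$) is at $x=1$ and measures at $t=1/u$. Bob ($\mathbf{B}$) and Charlie ($\mathbf{C}$) are at $x_0-\eta$ and $x_0+\eta$, and both measure at $t_0$.

Going from Alice's event to Dave's requires speed $u$, and going from Dave's to $(t_0,x_0)$ requires speed $(1+u)/2$. So, for sufficiently small $\eta$ with $0<\eta<\Delta/2$, we have $\mathbf{A}\prec\mathbf{D}\prec\mathbf{B}$ and $\mathbf{D}\prec\mathbf{C}$, while neither of $\mathbf{B}$, $\mathbf{C}$ precedes the other. Light from these last two events reaches $x=1$ by the time $1-\Delta+\eta$, and reaches $x=0$ by the time $1+1/u-\Delta+\eta$. Consider the points
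\begin{equation}
r_1=\left(t=1-\tfrac{\Delta}{2},\;x=1\right),\qquad
r_2=\left(t=1+\tfrac1u-\tfrac{\Delta}{2},\;x=0\right). \tag{2}
\end{equation}
The past light cone of $r_1$ contains all the measurements except Alice's. That of $r_2$ contains all except Dave's.

Two consequences of (a) and (b) will be used. First, once $\lambda$ and the earlier measurements are fixed, Bob has a definite outcome for each of his possible measurements, independent of Charlie's choice, and vice versa. Second, deleting Bob's measurement changes no other outcome and leaves a chain, and the same holds for Charlie's. Therefore \emph{any probability that does not involve both Bob and Charlie has its quantum value}.

\bigskip

Suppose now that each of the four holds a qubit. All measurements are projective with two outcomes. We name a measurement by one of its basis vectors, use the same symbol for the corresponding outcome, and denote the opposite outcome by a bar. The vectors are $a_0=b_0=d_0=|0\rangle$ and
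\begin{equation}
\begin{aligned}
a_\pm&=\frac{7|0\rangle\mp|1\rangle}{\sqrt{50}}, &\qquad
b_\pm&=\frac{|0\rangle\pm|1\rangle}{\sqrt2},\\
c_\pm&=\frac{|0\rangle\pm5|1\rangle}{\sqrt{26}}, &
d_\pm&=\frac{2|0\rangle\pm|1\rangle}{\sqrt5}.
\end{aligned} \tag{3}
\end{equation}
Here $b_+$ and $b_-$ are the two outcomes of a single measurement. Thus Alice and Dave have three settings each, and Bob and Charlie have two.

Let Alice and Dave measure $a_0$ and $d_0$. Then
\begin{equation}
\sum_\pm P(a_0b_\pm c_\pm d_0)\leq P(a_0b_0d_0)+\sum_\pm P(a_0\bar b_0c_\pm d_0). \tag{4}
\end{equation}
This inequality, of the Clauser-Horne type [10], holds for each $\lambda$ separately. If $\lambda$ does not give $a_0$ and $d_0$, every term vanishes. If it gives these and $b_0$, the right side is one, and the left side is at most one because $b_+$ and $b_-$ exclude each other. If it gives these and $\bar b_0$, each term on the left is bounded by the corresponding term of the last sum.

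We now remove the terms containing both Bob and Charlie. A subscript on $P$ will indicate the setting of a party whose outcome is summed over. Using the receiver at $r_1$ in the second step, we have
\begin{align}
P(a_0\bar b_0c_\pm d_0)&\leq P_{a_0}(\bar b_0c_\pm d_0)
\leq P_{a_\pm}(\bar b_0c_\pm d_0)+S\notag\\
&\leq P(a_\pm c_\pm d_0)+P(\bar a_\pm\bar b_0d_0)+S. \tag{5}
\end{align}
Similarly, using the receiver at $r_2$,
\begin{align}
P(a_0b_\pm c_\pm d_0)&\geq P_{d_0}(a_0b_\pm c_\pm)-P(a_0c_\pm\bar d_0)\notag\\
&\geq P_{d_\pm}(a_0b_\pm c_\pm)-S-P(a_0c_\pm\bar d_0)\notag\\
&\geq P(a_0c_\pm d_\pm)-P(a_0b_\mp d_\pm)-P(a_0c_\pm\bar d_0)-S. \tag{6}
\end{align}
Substituting (5) and (6) into (4), we obtain
\begin{equation}
I\leq4S, \tag{7}
\end{equation}
where
\begin{align}
I=\sum_\pm\big[&P(a_0c_\pm d_\pm)-P(a_0b_\mp d_\pm)-P(a_0c_\pm\bar d_0)\notag\\
&-P(a_\pm c_\pm d_0)-P(\bar a_\pm\bar b_0d_0)\big]-P(a_0b_0d_0). \tag{8}
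\end{align}
No term of $I$ involves both Bob and Charlie, so $I$ has its quantum value in every model.

Take the state, written in the order $\mathbf{A},\mathbf{B},\mathbf{C},\mathbf{D}$,
\begin{equation}
|\omega\rangle=\frac{35|1000\rangle+|0100\rangle+|0010\rangle+2|0001\rangle}{\sqrt{1231}}. \tag{9}
\end{equation}
If $|0\rangle$ and $|1\rangle$ are photon numbers, this is a single photon divided among four paths. The substitution $|1\rangle\to-|1\rangle$ in all laboratories changes only the overall sign of $\omega$ and exchanges the two signs in (3). The two brackets in (8) are therefore equal, and we need only the upper one.

Leaving out the factor $1/\sqrt{1231}$, the outcomes $a_0d_+$, $a_+d_0$ and $a_0\bar d_0$ leave Bob and Charlie, respectively, with the vectors
\[
\frac{2}{\sqrt5}\big(|10\rangle+|01\rangle+|00\rangle\big),\qquad
\frac{7}{\sqrt{50}}\big(|10\rangle+|01\rangle-5|00\rangle\big),\qquad 2|00\rangle .
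\]
The first vector gives $74/65$ for $c_+$ and $2/5$ for $b_-$. The second gives $49/1300$ for $c_+$, and the third gives $2/13$ for $c_+$. Only $|0100\rangle$ contributes to $\bar a_+\bar b_0d_0$, with weight $1/50$. Only $|0010\rangle$ contributes to $a_0b_0d_0$, with weight $1$. Hence
\begin{equation}
1231\,I=2\left(\frac{74}{65}-\frac25-\frac2{13}-\frac{49}{1300}-\frac1{50}\right)-1=\frac{7}{130}. \tag{10}
\end{equation}
By (7), every model for $\omega$ has $S\geq7/640120>10^{-5}$.

\bigskip

In the second experiment Dave is absent, Alice holds a qutrit, and Bob and Charlie hold qubits. Alice may measure twice, at $t=0$ and at $t=\eta$. For small $\eta$, both events precede $\mathbf{B}$ and $\mathbf{C}$. The receiver at $r_1$ sees neither of them. A receiver at $r_3=(t=1+\eta/2,\;x=1)$ sees $\mathbf{B}$, $\mathbf{C}$ and Alice's first event, but not her second.

Bob measures $B_0=-\sigma_z$ or $B_1=\sigma_x$. Charlie measures $C_0=(\sigma_z+\sigma_x)/\sqrt2$ or $C_1=(\sigma_z-\sigma_x)/\sqrt2$. For each of the four pairs $k=(y,z)$, let $b$ and $c$ be the values of $B=B_y$ and $C=(-1)^{yz}C_z$. Alice has three kinds of option.

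(i) At $t=0$ she makes the ideal projective measurement $\{|1\rangle\langle1|,\,\mathbb{I}-|1\rangle\langle1|\}$, with outcomes $n=0$ and $n=1$ respectively, and does nothing else. Averages for this option carry the subscript $0$.

(ii) At $t=0$ she measures an observable $M_k$, with outcome $m=\pm1$.

(iii) She measures $n$ as in (i), and at $t=\eta$ she measures an observable $M_k'$, with outcome $m'=\pm1$.

\noindent By (a), $\langle n\rangle$ is the same in (i) and (iii). In option (i), the CHSH inequality [10] holds for each $\lambda$ with $n=0$, so
\begin{equation}
\sum_k\langle(1-n)bc\rangle_0\leq2-2\langle n\rangle. \tag{11}
\end{equation}
Numbers equal to $\pm1$ satisfy $m(b+c)\leq1+bc$ and $m'(b-c)\leq1-bc$. Moreover, the mean of a variable with values in $[-1,1]$ that a receiver can evaluate changes by at most $2S$ under a choice made outside his past light cone. Comparing (ii) with (i) at $r_1$, and (iii) with (i) at $r_3$, we find for each $k$
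\begin{equation}
\begin{aligned}
\langle m(b+c)\rangle&\leq1+\langle bc\rangle_0+2S,\\
\langle nm'(b-c)\rangle&\leq\langle n\rangle-\langle nbc\rangle_0+2S.
\end{aligned} \tag{12}
\end{equation}
Adding these eight inequalities and using (11) gives
\begin{equation}
J\equiv\sum_k\big[\langle m(b+c)\rangle+\langle nm'(b-c)\rangle\big]-2\langle n\rangle-6\leq16S. \tag{13}
\end{equation}
Again no term involves both Bob and Charlie, so $J$ has its quantum value.

With $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$, take
\begin{equation}
|\chi\rangle=\frac1{\sqrt2}|0\rangle|00\rangle+\frac12|1\rangle|\Psi^+\rangle+\frac12|2\rangle|\Psi^-\rangle. \tag{14}
\end{equation}
Then $\langle n\rangle=3/4$, and the reduced state of Bob and Charlie is
\begin{equation}
\rho=\tfrac18\left(2\,\mathbb{I}\otimes\mathbb{I}+\sigma_z\otimes\mathbb{I}+\mathbb{I}\otimes\sigma_z\right). \tag{15}
\end{equation}

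Alice's observables are chosen as in optimal state discrimination [11]. Let $\Phi$ be a vector of the three systems, not necessarily normalized, with reduced operator $R$ on $\mathbf{BC}$. Let $\xi,\zeta$ be orthonormal vectors of $\mathbf{BC}$, and put $X=\langle\xi|\Phi\rangle$ and $Y=\langle\zeta|\Phi\rangle$, which are vectors of $\mathbf{A}$. The operator $XX^\dagger-YY^\dagger$ has rank at most two. Its two relevant eigenvalues have sum $R_{\xi\xi}-R_{\zeta\zeta}$ and product $|R_{\xi\zeta}|^2-R_{\xi\xi}R_{\zeta\zeta}\leq0$. Taking $M$ to be its sign, with the value $+1$ on the kernel, yields its trace norm:
\begin{equation}
\langle\Phi|M\otimes\big(|\xi\rangle\langle\xi|-|\zeta\rangle\langle\zeta|\big)|\Phi\rangle
=\sqrt{(R_{\xi\xi}+R_{\zeta\zeta})^2-4|R_{\xi\zeta}|^2}. \tag{16}
\end{equation}

In the joint eigenbasis of $B$ and $C$, the operator $B+C$ equals $2(|\xi\rangle\langle\xi|-|\zeta\rangle\langle\zeta|)$ with $\xi=|{+}{+}\rangle$ and $\zeta=|{-}{-}\rangle$. The operator $B-C$ has the same form with $\xi=|{+}{-}\rangle$ and $\zeta=|{-}{+}\rangle$. Since (15) is a sum of one-qubit operators, in both cases $\rho_{\xi\xi}+\rho_{\zeta\zeta}=1/2$ and $\rho_{\xi\zeta}=0$. For option (ii), formula (16) with $\Phi=\chi$ then gives $\langle m(b+c)\rangle=1$.

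For option (iii), take $\Phi=(\mathbb{I}-|1\rangle\langle1|)\chi$, so that $R=\rho-\frac14|\Psi^+\rangle\langle\Psi^+|$. In the state $\Psi^+$, $B$ and $C$ have zero means and correlation $1/\sqrt2$ for every $k$. Each of the outcomes $+-$ and $-+$ thus has probability $\ell=(1-1/\sqrt2)/4$ in that state. It follows that $R_{\xi\xi}+R_{\zeta\zeta}=(1-\ell)/2$ and $|R_{\xi\zeta}|=\ell/4$, whence
\[
\langle nm'(b-c)\rangle=\sqrt{1-2\ell}=\cos(\pi/8).
\]
Altogether,
\begin{equation}
J=4\cos\frac\pi8-\frac72>0.195, \tag{17}
\end{equation}
and by (13) every model for $\chi$ has $S>0.012$.

\bigskip

We pass from these two states to the general case by local filtering, a familiar tool in the study of nonlocality [12]. Let $\psi$ now denote the factor specified in (I), and let $N$ be its number of subsystems. The other factors are left untouched. Three or four of the $N$ subsystems will be the test subsystems of the experiments above.

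Suppose that local operators $F_1,\dots,F_N$ map $\psi$ to a nonzero multiple of $\varphi\otimes|0\cdots0\rangle$. Here $\varphi$ is a normalized state of the test subsystems, whose qubits or qutrit are identified with subspaces of the local Hilbert spaces. After rescaling, we may assume $F_i^\dagger F_i\leq\mathbb{I}$. Party $i$ first applies the instrument with Kraus operators $F_i$ (success) and $(\mathbb{I}-F_i^\dagger F_i)^{1/2}$ (failure). These operations are made so early, and so far apart in time, that they form a chain lying in the past light cone of every later measurement. The later measurements are extended arbitrarily outside the chosen subspaces.

Let $h$ be the indicator that all filters succeed, and let $w>0$ be its mean. For given $\lambda$, $h$ is the same in all the schedules being compared, and every receiver knows it. The derivations of (7) and (13) can therefore be repeated with the factor $h$ inserted in every probability and every average, including the constant terms. They give, respectively,
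\begin{equation}
w\,I(\varphi)\leq4S,\qquad w\,J(\varphi)\leq16S, \tag{18}
\end{equation}
where $I(\varphi)$ and $J(\varphi)$ are the quantum values on $\varphi$ for the fixed measurements above. No runs have been discarded in defining $S$. Both quantum values are continuous in $\varphi$. To prove (I), it thus suffices to make $\varphi$ arbitrarily close to $\omega$ when $N\geq4$, and to $\chi$ when $N=3$.

It is known in the theory of tensors that every genuinely entangled state can be brought close to a W state in this way [13]. We include a short proof, since it also starts the argument for $N=3$. For linear functionals $p_i$ on the local spaces, define the multilinear polynomial
\[
f(p_1,\dots,p_N)=(p_1\otimes\cdots\otimes p_N)\psi .
\]
In any factorization of $f$ the degrees in $p_i$ add up to one, so each $p_i$ occurs in only one factor. A nontrivial factorization would therefore express $\psi$ as a product across some division. Hence $f$ is irreducible.

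For each $i$, choose a coordinate of $p_i$ with respect to which the derivative $g_i$ of $f$ is not identically zero. As $g_i$ does not contain $p_i$, it is not divisible by $f$. Being irreducible, $f$ then divides no power of $g_1\cdots g_N$. By Hilbert's Nullstellensatz, there is a point at which $f$ vanishes and no $g_i$ does. Consequently there are functionals $p_i$ and $p_i'$ with
\begin{equation}
f(p_1,\dots,p_N)=0,\qquad f(p_1,\dots,p_i',\dots,p_N)=1\quad\text{for every }i. \tag{19}
\end{equation}

If $N\geq4$, put $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(35,1,1,2)$ and $\gamma_i=0$ for $i>4$, and take
\[
F_i=|0\rangle\,p_i+\varepsilon\gamma_i|1\rangle\,p_i'.
\]
The subsystems with $i>4$ end in $|0\rangle$, and by (19)
\begin{equation}
(F_1\otimes\cdots\otimes F_N)\psi=\big(\varepsilon\sqrt{1231}\,|\omega\rangle+O(\varepsilon^2)\big)\otimes|0\cdots0\rangle. \tag{20}
\end{equation}
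Thus $\varphi\to\omega$ as $\varepsilon\to0^+$.

If $N=3$, give Alice the subsystem of rank at least three and number it first. For functionals $q$ of Bob and $s$ of Charlie, write $G(q,s)=(\mathbb{I}\otimes q\otimes s)\psi$. The values of this bilinear map span the support of Alice's reduced state. Let $U(s)$ and $V(q)$ be the images of $G(\cdot,s)$ and $G(q,\cdot)$. Both contain $G(q,s)$.

By (19), $p_1'$ does not annihilate $G(p_2,p_3)$. Also, $p_1$ annihilates this vector but annihilates neither $G(p_2',p_3)$ nor $G(p_2,p_3')$. So the conditions
\begin{equation}
G(q,s)\neq0,\qquad\dim U(s)\geq2,\qquad\dim V(q)\geq2 \tag{21}
\end{equation}
hold at $(q,s)=(p_2,p_3)$, and hence in a neighbourhood of that point. Suppose that $U(s)+V(q)$ had dimension two throughout the neighbourhood. Then $U(s)=V(p_2)$ for all $s$ in an open set. By linearity in $s$, all values of $G$ would lie in the two-dimensional space $V(p_2)$, contrary to the assumption on the rank.

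There is thus a point $(q,s)$ satisfying (21) at which $U(s)+V(q)$ has dimension at least three. Modulo $G(q,s)$, the two spaces are nonzero and together span at least two dimensions. We can therefore choose $q'$ and $s'$ so that $G(q,s)$, $G(q,s')$ and $G(q',s)$ are linearly independent. The filters $F_2=|0\rangle q+\varepsilon|1\rangle q'$ and $F_3=|0\rangle s+\varepsilon|1\rangle s'$ turn $\psi$ into
\begin{equation}
G(q,s)|00\rangle+\varepsilon G(q,s')|01\rangle+\varepsilon G(q',s)|10\rangle+\varepsilon^2G(q',s')|11\rangle. \tag{22}
\end{equation}
Let $F_1$ send the first three of Alice's vectors in (22), including their factors $\varepsilon$, to
\[
\frac{|0\rangle}{\sqrt2},\qquad\frac{|1\rangle+|2\rangle}{2\sqrt2},\qquad\frac{|1\rangle-|2\rangle}{2\sqrt2},
\]
and let it vanish on a fixed complement of their span. Its norm is $O(1/\varepsilon)$, so the result is $\chi+O(\varepsilon)$. This completes the proof of (I).

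\bigskip

For (II), it is enough to treat two particles; a single particle is a special case. Several factors are given independent models, each ignoring the measurements on the others. This works because a chain restricts to a chain on each factor, and the quantum probabilities factorize. For one measurement per particle, it is known that the influence can stay hidden [3,5]. The rule below adapts the conditional sampling of [3] to arbitrary sequences.

Let the measurements on the two particles be $\alpha_1\prec\dots\prec\alpha_K$ and $\beta_1\prec\dots\prec\beta_L$. Write $Q$ for quantum probabilities. For each $k$, let $j(k)\geq0$ be the largest number such that $\beta_1,\dots,\beta_{j(k)}$ all precede $\alpha_k$ and form a chain together with $\alpha_1,\dots,\alpha_k$. The outcome of $\alpha_k$ is drawn from $Q$, conditioned on the outcomes of $\alpha_1,\dots,\alpha_{k-1}$ and $\beta_1,\dots,\beta_{j(k)}$. If that condition has zero probability, any fixed outcome is used. The same rule, with the particles exchanged, applies to the $\beta$'s. Each draw uses its own independent random number contained in $\lambda$. Only preceding measurements are consulted, so (a) holds.

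To find the joint distribution, remove measurements from the beginning of the schedule for as long as what remains has a unique minimal element under $\prec$. The removed set
\[
T=\{\alpha_1,\dots,\alpha_i,\beta_1,\dots,\beta_j\}
\]
is a chain, and it precedes everything else. Either $T$ is the whole schedule, or $\alpha_{i+1}$ and $\beta_{j+1}$ both exist and neither precedes the other. Within $T$, every outcome is conditioned on all earlier ones. For $k>i$ we have $j(k)=j$, since no chain contains both $\alpha_{i+1}$ and $\beta_{j+1}$, and similarly for the remaining $\beta$'s. Hence, with each measurement standing for its outcome,
\begin{equation}
P=Q(T)\;Q(\alpha_{i+1},\dots,\alpha_K\,|\,T)\;Q(\beta_{j+1},\dots,\beta_L\,|\,T). \tag{23}
\end{equation}
For a chain this is $Q$ itself, which proves (b).

Now sum (23) over the outcome of $\alpha_K$. There are three cases.

If the schedule is a chain, the result is the quantum distribution of the shortened chain.

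If it is not a chain and $K>i+1$, the shortened schedule has the same $T$, and the result is (23) for that schedule.

If it is not a chain and $K=i+1$, the shortened schedule is a chain, and the result $Q(T)\,Q(\beta_{j+1},\dots,\beta_L\,|\,T)$ is its quantum distribution.

\noindent In every case, ignoring the last outcome on a particle is equivalent to omitting that measurement, and the same holds for $\beta_L$. By repetition, the distribution of any two initial segments, one on each particle, depends only on the measurements in those segments. The measurements in the past light cone of a point form such segments. Therefore $S=0$, which proves (II).

The same summation, carried out from the latest event backwards, covers settings that depend on earlier outcomes received no faster than light. The purity of the two-particle state was not used.

\bigskip

Statement (II) shows that the two-photon conclusion of [2] depends on the properties assumed there for the wave. No experiment consisting of local operations on two localized photons can establish it for all finite-speed models. Statement (I) shows that, beyond three qubits, no such assumptions and no special choice of state are needed. Even one photon is enough if it is spread over four laboratories. The subsystems are then optical modes, and measuring in the bases (3) requires a shared phase reference.

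The pure states left undecided are those whose largest factors are genuinely entangled three-qubit states. We have neither an inequality nor a model for a single copy of these. Two copies of such a factor have local rank four and fall under (I). So for two copies, held in the same laboratories, the classification is complete: \emph{a model without FTL communication exists for $\psi\otimes\psi$ if and only if no factor of $\psi$ involves more than two subsystems.}

Finally, (I) is a statement of principle. The success probability $w$, and with it the guaranteed signal, can be very small, and the violation (10) is much less robust than those of [7]. The three-party test fares better. For the mixture $\nu|\chi\rangle\langle\chi|+(1-\nu)\mathbb{I}/12$, the same measurements give
\[
J=\nu\left(\frac{23}{6}+4\cos\frac{\pi}{8}\right)-\frac{22}{3},
\]
which is positive for $\nu\geq0.975$. For comparison, the three-party violation reported in [6], in the same dimensions, is $-2.00015$ against a bound of $-2$, although it needs only one measurement by Alice. As in [3], both $I$ and $J$ contain only probabilities of chains, so they can be measured without knowing $v$ or the preferred frame. That knowledge would be needed only to send the signal.

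\end{document}
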